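\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}
\newcommand{\id}{\mathbf 1}
\newcommand{\npm}{\mathrm n_\pm}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Antitrees without radial symmetry]{Self-adjointness of Quantum Graphs\\ on Antitrees without Radial Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kostenko and Nicolussi proved that the minimal Kirchhoff Laplacian on a radially symmetric antitree is self-adjoint if and only if the total volume is infinite. We determine how much symmetry this criterion requires. Let $\delta_n$ be the ratio of the largest to the smallest edge length between the $n$-th sphere and the next one. We characterize the sequences $(D_n)$ for which the bound $\delta_n\le D_n$ guarantees the criterion. In particular, $\delta_n\le\frac83n+O(1)$ suffices, and the constant $\frac83$ is optimal.

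We also find all combinatorial antitrees on which the criterion holds for every choice of lengths. On polynomially growing antitrees it holds if $\delta_n=o(n^2)$, and also under a power lower bound on the lengths with no restriction on $\delta_n$. In both conditions the exponent is optimal.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}

The subject of this paper is the self-adjointness problem for Kirchhoff Laplacians on antitrees with arbitrary edge lengths. For general infinite metric graphs this problem is open (see \cite{kmn}). Complete answers, for metric as well as for discrete graphs, are mostly confined to models that split into one-dimensional problems (see, e.g., \cite{ikmw,kn}). Antitrees split in this way when their lengths are radially symmetric \cite{bl,kn}, but the splitting is lost under small perturbations of the lengths.

\begin{definition}
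An \emph{antitree} is a simple graph $(\cV,\cE)$ whose vertex set is a disjoint union of nonempty finite sets $S_0=\{o\},S_1,S_2,\dots$, two vertices being adjacent precisely when they lie in consecutive sets. The numbers $s_n=\#S_n$ are its \emph{sphere numbers}. A \emph{metric antitree} $\cA$ is an antitree in which each edge $e$ carries a length $|e|\in(0,\infty)$.
\end{definition}

Let $\cE_n$ be the set of edges between $S_n$ and $S_{n+1}$, and put
\[
\ell_n=\min_{e\in\cE_n}|e|,\qquad \delta_n=\frac1{\ell_n}\max_{e\in\cE_n}|e|,\qquad V_n=s_ns_{n+1}\ell_n .
\]
Radial symmetry means that $\delta_n=1$ for all $n$. The total volume $\vol(\cA)=\sum_e|e|$ lies between $\sum_nV_n$ and $\sum_n\delta_nV_n$. Let $\bH$ be the minimal Kirchhoff Laplacian on $\cA$. For radially symmetric antitrees, Kostenko and Nicolussi \cite[Theorem 4.1]{kn} proved the \emph{volume criterion}
\begin{equation}\label{V}\tag{V}
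\bH\ \text{is self-adjoint}\quad\Longleftrightarrow\quad\vol(\cA)=\infty,
\end{equation}
and showed that the deficiency indices $\npm(\bH)$ equal $1$ if the volume is finite. A weighted version of this model is treated in \cite[Section 8.1]{book}.

Our starting point is \cite[Remark 10.4(i)]{kn}, where the self-adjointness problem without symmetry is left open, already for $s_n=(n+1)^q$. The closest subsequent work is that of Kostenko, Mugnolo and Nicolussi \cite{kmn}. Their results show that on any antitree finite volume rules out self-adjointness, and that infinite volume is equivalent to uniqueness of the Markovian extension. They also show that without symmetry the deficiency indices can take any value in $\mathbb Z_{\ge1}\cup\{\infty\}$. A general sufficient condition for self-adjointness, due to Exner, Kostenko, Malamud and Neidhardt \cite{ekmn}, is completeness in the star metric. If $s_n=(n+1)^q$ and the lengths in $\cE_n$ are comparable to $n^{-s}$, this condition holds only for $s\le q+1$, whereas the volume is infinite for $s\le2q+1$. We know of no earlier counterexample to \eqref{V}, and of no proof of it even for bounded $\delta_n$.

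We now describe the results. Sections \ref{sec:red} and \ref{sec:growth} provide a substitute for the decomposition of $\bH$ used in \cite{kn}. We show that whenever $\npm(\bH)$ is larger than in the symmetric case, a certain difference equation has a sign-changing solution, and we estimate its growth from below. The main result, Theorem \ref{th:main}, is proved in Section \ref{sec:sa}. Given numbers $D_n>1$, \emph{the criterion \eqref{V} holds for all metric antitrees with $\delta_n\le D_n$ if and only if}
\begin{equation}\label{eq:main}
\inf_{n\ge1}\ \frac{1}{D_n\min\{D_n,\sqrt{D_{n-1}}\}}\prod_{k=0}^{n-1}\Big(\frac{D_k+1}{D_k-1}\Big)^2>0 .
\end{equation}
Thus the hypothesis $\delta_n=1$ can be relaxed to $\delta_n\le\frac83n+O(1)$, and no larger constant is admissible (Corollary \ref{cor:83}). In particular, \eqref{V} is false in general. The statement about deficiency indices extends as well, under a series condition which is optimal for bounded $(D_n)$ (Theorem \ref{th:def} and Remark \ref{rem:sa}).

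In Section \ref{sec:arb} we fix the graph and allow all lengths. We show that \eqref{V} holds for every choice of lengths if and only if
\begin{equation}\label{eq:comb}
\liminf_{n\to\infty}s_n=1\qquad\text{or}\qquad\limsup_{n\to\infty}s_n\le2 .
\end{equation}

The final section deals with the antitrees for which the question was raised. If $s_n=(n+1)^q$, then \eqref{V} holds when $\delta_n=o(n^2)$, and also when $\ell_n\ge cn^{-2q-3}$, with no upper bound on the lengths. Neither exponent can be improved (Theorem \ref{th:pol}). We do not characterize self-adjointness for each individual antitree. Example \ref{ex:unst} shows that this cannot be done in terms of the leading asymptotics of the lengths.

The passage to a difference operator follows \cite{ekmn}, and the use of square integrable harmonic functions to disprove self-adjointness follows \cite{hmw,kmn}. The contraction of oscillations in Lemma \ref{lem:tail} is Hopf's inequality \cite{hopf}. Lemma \ref{lem:energy} is an energy estimate of Saint-Venant type (cf.\ \cite{toupin}), applied to two functions with disjoint supports as in \cite{acf}.

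\section{Reduction to a difference equation}\label{sec:red}

\subsection{The Kirchhoff Laplacian}
Consider functions on $\cA$ that are $H^2$ on every edge, are continuous, and whose outgoing derivatives sum to zero at every vertex. The operator $\bH$ is the closure in $L^2(\cA)$ of the map $f\mapsto-f''$ defined on the compactly supported functions of this class. Its adjoint acts in the same way on all functions of this class with $f,f''\in L^2(\cA)$, see \cite[Section 2.3]{kmn}. Integration by parts and closure give
\begin{equation}\label{eq:form}
(\bH f,f)=\int_\cA|f'|^2<\infty,\qquad f\in\dom(\bH).
\end{equation}

Write $|xy|$ for the length of the edge $xy$, and let $B_n=S_0\cup\dots\cup S_n$. For a function $u$ on $\cV$ set
\[
\Delta u(x)=\sum_{y\sim x}\frac{u(y)-u(x)}{|xy|},\qquad m(x)=\sum_{y\sim x}|xy|,\qquad \av{u}_n=\frac1{s_n}\sum_{x\in S_n}u(x).
\]
In sums over $xy\in\cE_n$ we always take $x\in S_n$ and $y\in S_{n+1}$. For real $u$ let $u_\pm=\max\{\pm u,0\}$ and
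\[
N_n(u)=\sum_{xy\in\cE_n}|xy|\big(u(x)^2+u(y)^2\big),\qquad Q_n(u)=\sum_{xy\in\cE_n}\frac{(u(y)-u(x))^2}{|xy|}.
\]
Then $\|u\|^2=\sum_nN_n(u)$ is the squared norm in $\ell^2(m)=\ell^2(\cV;m)$, and $\|1\|^2=2\vol(\cA)$. We put $Q=\sum_nQ_n$.

\begin{lemma}\label{lem:nsa}
\begin{itemize}
\item[(i)] If $\vol(\cA)<\infty$, then $\npm(\bH)=\dim\ker\bH^*\ge1$.
\item[(ii)] If a real $u\in\ell^2(m)$ satisfies $Q(u)=\infty$ and $\Delta u=0$ outside a finite set, then $\bH$ is not self-adjoint.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Compactly supported functions satisfy $\|f\|_\infty^2\le\vol(\cA)\int|f'|^2$. Hence $\bH\ge\vol(\cA)^{-2}$, which gives the equality. Constants belong to $\ker\bH^*$.

(ii) Extend $u$ affinely along the edges. Multiply it by an edgewise smooth function that is constant near each vertex, vanishes at the vertices where $\Delta u\ne0$, and equals $1$ outside a compact set. The product belongs to $\dom(\bH^*)$, but not to $\dom(\bH)$ because of \eqref{eq:form}.
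\end{proof}

Let $\cA^1$ be the \emph{truncation} of $\cA$, in which every length $|e|$ is replaced by $\min\{|e|,1\}$.

\begin{lemma}\label{lem:trunc}
If $\Delta$ and $m$ are formed with the lengths of $\cA^1$, then the operator $\bH$ on $\cA$ satisfies
\[
\npm(\bH)=\dim\{u\in\ell^2(m):\Delta u=mu\}.
\]
\end{lemma}

\begin{proof}
Since $\bH\ge0$, we have $\npm(\bH)=\dim\ker(\bH^*+1)$. On an edge of length $L$, the solutions of $f''=f$ with endpoint values $(1,1)$ and $(-1,1)$ are orthogonal. Their squared norms are
\[
\frac{\sinh L+L}{2\cosh^2(L/2)}\qquad\text{and}\qquad\frac{\sinh L-L}{2\sinh^2(L/2)},
\]
and both are comparable to $\min\{L,1\}$, uniformly in $L>0$. Hence restriction to $\cV$ maps $\ker(\bH^*+1)$ bijectively onto the space of $u\in\ell^2(m)$ that satisfy the Kirchhoff condition, which now reads
\[
Tu(x):=\frac1{m(x)}\sum_{y\sim x}\Big(\frac{u(x)-u(y)}{\sinh|xy|}+u(x)\tanh\frac{|xy|}2\Big)=0 .
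\]
Here $|xy|$ is the original length. On finitely supported functions, $T$ and $T'=1-m^{-1}\Delta$ are symmetric and uniformly positive, since $\tanh(L/2)\asymp\min\{L,1\}$. Their difference is bounded, since in addition
\[
\Big|\frac1{\sinh L}-\frac1{\min\{L,1\}}\Big|\le\min\{L,1\}.
\]
They therefore have the same deficiency indices, so the kernels of their adjoints have equal dimensions. By local finiteness, the adjoints are the maximal operators given by the same expressions.
\end{proof}

\subsection{Subharmonic functions}
We call $h$ \emph{subharmonic} if $\Delta h\ge0$ on $\cV$. The square of a nonnegative subharmonic function is subharmonic. If $\Delta w=Ww$ with a function $W\ge0$, then $(w-a)_+$, $(-w-a)_+$ and their sum $(|w|-a)_+$ are subharmonic for every $a\ge0$. By the maximum principle, a subharmonic function attains its maximum over $B_n$ on $S_n$.

For $x\in S_n$ define a probability vector on $S_{n+1}$ by
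\[
p_x(y)=|xy|^{-1}\Big(\sum_{z\in S_{n+1}}|xz|^{-1}\Big)^{-1}.
\]
If $x\in S_n$ maximizes a function $g$ over $B_n$ and $\Delta g(x)\ge0$, then the edges of $\cE_{n-1}$ contribute nonpositive terms to $\Delta g(x)$, and so
\begin{equation}\label{eq:mean}
g(x)\le\sum_{y\in S_{n+1}}p_x(y)g(y).
\end{equation}
Similarly, if $h$ is subharmonic and $K=\{x\in S_n:h(x)>\tau\}$, then
\begin{equation}\label{eq:flux}
\sum_{x\in K}\sum_{y\in S_{n+1}}\frac{h(y)-h(x)}{|xy|}\ge0 .
\end{equation}
To see this, sum $\Delta h$ over $\Omega=\{h>\tau\}\cap B_n$. The edges inside $\Omega$ cancel, and those from $\Omega$ to $B_n\setminus\Omega$ give negative terms.

\subsection{Sign-changing solutions}

\begin{definition}
A metric antitree is \emph{exceptional} if $\npm(\bH)\ge2$, or if $\npm(\bH)=1$ and $\vol(\cA)=\infty$.
\end{definition}

By Lemma \ref{lem:nsa}(i), $\cA$ is not exceptional exactly when $\npm(\bH)\le1$ and \eqref{V} holds, as in the radially symmetric case.

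\begin{lemma}\label{lem:w}
Let $\cA$ be exceptional, with all lengths at most $1$. Then there are a real function $w$ on $\cV$ and a number $t\ge0$ such that
\begin{itemize}
\item[(a)] $w$ takes both signs, and $\Delta w=Ww$ with some function $W\ge0$;
\item[(b)] $w+t\in\ell^2(m)$;
\item[(c)] either $t=0$, or $w>-t$ everywhere.
\end{itemize}
Moreover, $\sum_n\ell_n<\infty$.
\end{lemma}

\begin{proof}
If some real solution $u\in\ell^2(m)$ of $\Delta u=mu$ takes both signs, let $w=u$ and $t=0$. Suppose that there is no such solution. A nonnegative solution that vanishes at one vertex vanishes identically, so no nonzero real solution in $\ell^2(m)$ vanishes at $o$. By Lemma \ref{lem:trunc}, $\npm(\bH)=1$. Hence $\vol(\cA)=\infty$, and there is a solution $u>0$ in $\ell^2(m)$.

By the maximum principle there are $v_n\in S_n$ with $u(v_n)\ge u(o)$. They satisfy $m(v_n)\le M:=\|u\|^2/u(o)^2$. Fix $t\in(0,u(o))$ which is not a value of $u$, and let $Z=\{u<t\}$. Let $\phi$ be a real function vanishing outside $Z$, and put $\sigma_n=\sum_{x\in S_n}|\phi(x)|$. Since $\phi(v_{n+1})=0$, the Cauchy--Schwarz inequality on the edges from $S_n$ to $v_{n+1}$ gives $\sigma_n^2\le MQ_n(\phi)$. Since all lengths are at most $1$, we also have $N_n(\phi)\le Q_n(\phi)+2\sigma_n\sigma_{n+1}$. Therefore
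\[
\|\phi\|^2\le(1+2M)Q(\phi).
\]
Thus the functions $\phi$ of this kind with $Q(\phi)<\infty$ form a Hilbert space with norm $Q^{1/2}$, continuously embedded in $\ell^2(m)$. Let $\phi$ be the unique minimizer of $Q(\phi)-2(u,\phi)_{\ell^2(m)}$ in this space. Passing to $|\phi|$ does not increase the functional, so $\phi\ge0$. The Euler--Lagrange equation is $\Delta\phi=-mu$ on $Z$.

Put $w=u+\phi-t$. Then (b) and (c) hold. On $Z$ we have $\Delta w=0$. Outside $Z$ we have $w=u-t>0$ and $\Delta w=mu+\Delta\phi>0$. Finally, $w$ takes a negative value, since otherwise (b) would force $\vol(\cA)<\infty$. This proves (a).

In both cases the maximum principle for $w_+$ gives $\max_{S_n}w\ge c>0$ for large $n$. Then $c^2\ell_n\le N_n(w+t)$, which is summable.
\end{proof}

\begin{remark}\label{rem:trunc}
Truncation preserves finiteness and infiniteness of the volume and does not increase $\delta_n$. By Lemma \ref{lem:trunc} it preserves the deficiency indices. If $\cA$ is exceptional, then so is $\cA^1$, and the last claim of Lemma \ref{lem:w} shows that truncation changes only finitely many $\ell_n$. For this reason we may, and will, assume that all lengths are at most $1$ whenever we derive a contradiction from $\cA$ being exceptional.
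\end{remark}

\section{Growth estimates}\label{sec:growth}

The first estimate involves no upper bound on the lengths.

\begin{lemma}\label{lem:level}
If $f\ge0$ is subharmonic and $\tau>0$, then
\[
N_n(f)\ge V_n\av{f^2}_{n+1}\qquad\text{and}\qquad N_n(f)\ge V_n\,\tau\,\av{f^2\id_{\{f>\tau\}}}_n^{1/2}.
\]
\end{lemma}

\begin{proof}
The first inequality follows from $|xy|\ge\ell_n$. For the second, let $K=\{x\in S_n:f(x)>\tau\}$, which we may assume to be nonempty, and $\Sigma=\sum_{x\in K}f(x)^2\ge\tau^2\#K$. We apply in turn the Cauchy--Schwarz inequality, \eqref{eq:flux} for $h=f^2$, the bound $|xy|\ge\ell_n$, and the first inequality. With sums over $x\in K$ and $y\in S_{n+1}$, this gives
\begin{align*}
(s_{n+1}\Sigma)^2&\le N_n(f)\sum_{x,y}\frac{f(x)^2}{|xy|}\le N_n(f)\sum_{x,y}\frac{f(y)^2}{|xy|}\\
&\le N_n(f)\,\frac{\#K}{\ell_n}\sum_yf(y)^2\le\frac{N_n(f)^2\,\Sigma}{\tau^2s_n\ell_n^2}.
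\end{align*}
Hence $N_n(f)^2\ge V_n^2\tau^2\Sigma/s_n$.
\end{proof}

For a sequence of numbers $D_n>1$, $n\ge0$, we write
\[
\theta_n=\frac{D_n-1}{D_n+1},\qquad A_n=\prod_{k=0}^{n-1}\theta_k^{-1}.
\]

\begin{lemma}\label{lem:tail}
Let $\cA$ be exceptional, with all lengths at most $1$ and $\delta_n\le D_n$ for all $n$. Then there are a nonnegative subharmonic $f\in\ell^2(m)$ and $c>0$ such that, with $\tau_n=cA_n$,
\begin{equation}\label{eq:tail}
\av{f^2\id_{\{f>\tau_{n+1}\}}}_{n+1}\ge\frac{\tau_{n+1}^2}{2D_n}\qquad\text{for all large }n .
\end{equation}
\end{lemma}

\begin{proof}
Take $w$ and $t$ from Lemma \ref{lem:w}, and choose $j$ so that $w$ takes both signs on $B_j$. Let $n\ge j$, and abbreviate $D=D_n$, $\theta=\theta_n$, $\tau=\tau_{n+1}$. The maximum and the minimum of $w$ over $B_n$ are attained at some $x,x'\in S_n$, and \eqref{eq:mean} applies to $w$ at $x$ and to $-w$ at $x'$. All entries of $p_x$ and $p_{x'}$ lie between $D^{-1}/s_{n+1}$ and $D/s_{n+1}$.

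If $(A_n)$ is bounded, take $f=w_+\le|w+t|$, and choose $c$ so that $2c\sup_kA_k\le\max_{B_j}w$. Then
\[
2\tau\le\sum_yp_x(y)f(y)\le\tau+D\av{f\id_{\{f>\tau\}}}_{n+1},
\]
and \eqref{eq:tail} follows.

Now let $A_n\to\infty$, and take $f=(|w|-t)_+\le|w+t|$. Put $\omega_n=\max_{B_n}w-\min_{B_n}w$ and $r=p_x-p_{x'}$. Then
\begin{equation}\label{eq:osc}
\omega_n\le\sum_yr(y)w(y),\qquad\sum_yr(y)=0,\qquad|r(y)|\le\frac{D-D^{-1}}{s_{n+1}}\le\frac{4\theta D}{s_{n+1}} .
\end{equation}
If $\emptyset\ne Y\subsetneq S_{n+1}$ and $\xi=\#Y/(s_{n+1}-\#Y)$, then
\[
\sum_{y\in Y}r(y)\le\frac{D\xi}{1+D\xi}-\frac{\xi}{D+\xi}=\frac{D^2-1}{D^2+1+D(\xi+\xi^{-1})}\le\theta .
\]
Hence $\sum_y|r(y)|\le2\theta$, and \eqref{eq:osc} gives $\omega_n\le\theta_n\omega_{n+1}$. With $c=\omega_j/(8A_j)$ we obtain $\omega_n\ge8\tau_n=8\theta\tau$. Splitting the first sum in \eqref{eq:osc} according to whether $|w(y)|>2\tau$, we get
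\[
8\theta\tau\le\omega_n\le4\theta\tau+4\theta D\av{|w|\id_{\{|w|>2\tau\}}}_{n+1}.
\]
So the last average is at least $\tau/D$. For large $n$ we have $\tau\ge t$, and then $f\ge|w|/2>\tau$ wherever $|w|>2\tau$. This yields \eqref{eq:tail}.
\end{proof}

\section{Self-adjointness}\label{sec:sa}

\begin{theorem}\label{th:def}
Let $D_n>1$, and let $\cA$ be a metric antitree with $\delta_n\le D_n$ for all $n$. Suppose that
\begin{equation}\label{eq:series}
\sum_{n\ge1}V_n\Big(\frac{A_n^2}{\sqrt{D_{n-1}}}+\frac{A_{n+1}^2}{D_n}\Big)=\infty .
\end{equation}
Then $\bH$ is self-adjoint if $\vol(\cA)=\infty$, and $\npm(\bH)=1$ if $\vol(\cA)<\infty$.
\end{theorem}

\begin{proof}
Otherwise $\cA$ is exceptional. By Remark \ref{rem:trunc} we may take $f$ and $c$ from Lemma \ref{lem:tail}. For large $n$, Lemma \ref{lem:level} gives
\[
N_n(f)\ge\frac{c^2V_nA_{n+1}^2}{2D_n}\qquad\text{and}\qquad N_n(f)\ge\frac{c^2V_nA_n^2}{\sqrt{2D_{n-1}}}.
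\]
Since $\sum_nN_n(f)<\infty$, this contradicts \eqref{eq:series}.
\end{proof}

We can now prove the main result. With $\mu_n=\min\{D_n,\sqrt{D_{n-1}}\}$, condition \eqref{eq:main} reads $\inf_{n\ge1}A_n^2/(D_n\mu_n)>0$.

\begin{theorem}\label{th:main}
For a sequence of numbers $D_n>1$, $n\ge0$, the following are equivalent:
\begin{itemize}
\item[(i)] On every metric antitree with $\delta_n\le D_n$ for all $n$, the operator $\bH$ is self-adjoint if and only if $\vol(\cA)=\infty$.
\item[(ii)] Condition \eqref{eq:main} holds.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (ii). The $n$-th term of \eqref{eq:series} is at least $V_nA_n^2/\mu_n\ge cD_nV_n$ with $c>0$. Thus infinite volume implies \eqref{eq:series}, and (i) follows from Theorem \ref{th:def} and Lemma \ref{lem:nsa}(i).

Now assume that (ii) fails. We construct an antitree whose volume is concentrated on a sparse set of levels, together with a harmonic function that vanishes on most edges of these levels.

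\emph{Step 1: the parameters.} Choose $J=\{n_1,n_2,\dots\}$ with $n_1\ge2$, $n_{i+1}\ge n_i+3$ and
\begin{equation}\label{eq:sparse}
\frac{A_n^2}{D_n\mu_n}\le10^{-4i}\qquad\text{for }n=n_i .
\end{equation}
In particular, $D_n\ge2$ on $J$. For $n\in J$ put
\[
\lambda_n=\max\{2,\mu_n\},\qquad\xi_n=\frac1{2\lceil D_{n-1}\rceil},\qquad\xi_{n+1}=\frac1{\lceil\lambda_n\rceil}.
\]
Put $\xi_0=0$, and let $\lambda_n=D_n$ and $\xi_n=1$ in all remaining cases. Then $1<\lambda_n\le D_n$ for all $n$. Set
\[
\rho_n=1+\frac2{\xi_{n+1}(\lambda_n-1)},\qquad F_{n+1}=\prod_{k=1}^n(\rho_k+2^{-k}).
\]
If $n,n+1\notin J$, then $\rho_n=\theta_n^{-1}$. If $n+1\in J$, then $\rho_n\le1+8D_n/(D_n-1)\le9\theta_n^{-1}$. If $n\in J$, then $\rho_n\le1+4\lambda_n/(\lambda_n-1)\le9$. Since $\prod_{k\ge1}(1+2^{-k})<3$, it follows that
\begin{equation}\label{eq:F}
F_{n+1}\le3\cdot81^iA_n\qquad\text{for }n=n_i .
\end{equation}

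\emph{Step 2: the antitree.} Let $V_n=1/D_n$ for $n\in J$, and $V_n=2^{-n}/(D_nF_{n+1}^2)$ otherwise. Starting from $s_0=1$, choose $s_{n+1}$ inductively so that $\xi_{n+1}s_{n+1}/2$ is a positive integer and, if $n\ge1$,
\begin{equation}\label{eq:s}
\frac{4\lambda_n}{\xi_{n+1}(\lambda_n-1)}\cdot\frac{V_n\,s_{n-1}^2}{V_{n-1}\,s_{n+1}^2}\le2^{-n}.
\end{equation}
Put $\ell_n=V_n/(s_ns_{n+1})$. The second fraction in \eqref{eq:s} then equals $s_{n-1}\ell_n/(s_{n+1}\ell_{n-1})$. Split $S_n$ into disjoint sets $S_n^+,S_n^-,S_n^0$ with $\#S_n^\pm=\xi_ns_n/2$. For $x\in S_n$ and $y\in S_{n+1}$ define
\[
|xy|=\begin{cases}
\lambda_n\ell_n,&x\in S_n^+,\ y\notin S_{n+1}^+\quad\text{or}\quad x\in S_n^-,\ y\notin S_{n+1}^-,\\
D_n\ell_n,&x\in S_n^0,\ y\in S_{n+1}^0,\\
\ell_n,&\text{otherwise}.
\end{cases}
\]
Then $\delta_n\le D_n$, and all lengths are at most $1$. For $n\in J$ we have $\xi_n,\xi_{n+1}\le\frac12$, so the edges between $S_n^0$ and $S_{n+1}^0$ have total length at least $D_nV_n/4=\frac14$. Hence $\vol(\cA)=\infty$.

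\emph{Step 3: the harmonic function.} Let $u=\pm a_n$ on $S_n^\pm$ and $u=0$ on $S_n^0$, where $a_0=0$ and $a_1=1$. By symmetry, $\Delta u=0$ on each $S_n^0$, including the root. For $n\ge1$, the equation $\Delta u=0$ on $S_n^+\cup S_n^-$ amounts to
\[
\frac{s_{n+1}}{\ell_n}\Big(\frac{\xi_{n+1}(\lambda_n-1)}{2\lambda_n}(a_{n+1}-a_n)-\frac{a_n}{\lambda_n}\Big)=\sum_{z\in S_{n-1}}\frac{a_n-u(z)}{|zx|},
\]
where the right-hand side is the same for all $x\in S_n^+$. We use this equation to define $a_{n+1}$. If $0\le a_{n-1}\le a_n$, the right-hand side lies between $0$ and $2a_ns_{n-1}/\ell_{n-1}$, and \eqref{eq:s} gives
\[
\rho_na_n\le a_{n+1}\le(\rho_n+2^{-n})a_n .
\]
By induction, $(a_n)$ is increasing and $a_{n+1}\le F_{n+1}$. Counting separately the edges $xy\in\cE_n$ with $u(x)\ne0$ and those with $u(x)=0\ne u(y)$, we find
\begin{equation}\label{eq:Nu}
N_n(u)\le F_{n+1}^2V_n(2\lambda_n\xi_n+\xi_{n+1}).
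\end{equation}
For $n\notin J$ this is at most $3\cdot2^{-n}$. For $n=n_i$ we have $\lambda_n\le2\mu_n$, $\xi_n\le1/(2\mu_n^2)$ and $\xi_{n+1}\le1/\mu_n$. So by \eqref{eq:sparse} and \eqref{eq:F},
\[
N_n(u)\le\frac{3F_{n+1}^2}{D_n\mu_n}\le27\Big(\frac{6561}{10000}\Big)^i .
\]
Thus $u\in\ell^2(m)$. A single edge from $S_n^+$ to $S_{n+1}^-$ shows that $Q_n(u)\ge4$ for $n\ge1$. By Lemma \ref{lem:nsa}(ii), $\bH$ is not self-adjoint, and (i) fails.
\end{proof}

\begin{corollary}\label{cor:83}
If $\delta_n\le\frac83n+O(1)$, then $\bH$ is self-adjoint if and only if $\vol(\cA)=\infty$. For every $\kappa>\frac83$ there is a metric antitree of infinite volume with $\delta_n\le\kappa n+2$ on which $\bH$ is not self-adjoint.
\end{corollary}

\begin{proof}
If $D_n=\kappa n+b$ with $\kappa>0$ and $b>1$, then $A_n\asymp n^{2/\kappa}$ and $D_n\mu_n\asymp n^{3/2}$. Hence \eqref{eq:main} holds exactly when $4/\kappa\ge3/2$.
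\end{proof}

\begin{remark}\label{rem:sa}
(i) Theorem \ref{th:def} applies whenever $\delta_n=1$ for infinitely many $n$, and so in particular to radially symmetric antitrees. Indeed, at each such $n$ one can take $D_n$ so close to $1$ that $V_nA_{n+1}^2\ge D_n$.

(ii) For bounded $(D_n)$, condition \eqref{eq:series} means that $\sum_nV_nA_{n+1}^2=\infty$, and it cannot be weakened. Given positive numbers $V_n$ for which this series converges, carry out the above construction with these $V_n$ and with $J=\emptyset$. The volume is finite, and $u\in\ell^2(m)$ by \eqref{eq:Nu}, since $F_{n+1}\le3A_{n+1}$. Thus $\ker\bH^*$ contains the constants and the edgewise affine extension of $u$, and $\npm(\bH)\ge2$.

(iii) If $\vol(\cA)<\infty$ and $\npm(\bH)=1$, the description of extensions in \cite[Theorem 4.1]{kn} carries over (cf.\ also \cite[Section 6]{kmn}). In this case $\dom(\bH^*)=\dom(\bH_F)\dotplus\mathbb C1$, where $\bH_F$ is the Friedrichs extension. Functions in $\dom(\bH_F)$ tend to zero at infinity, by the inequality in the proof of Lemma \ref{lem:nsa}(i). So each $f\in\dom(\bH^*)$ has a limit $f(\infty)$, and
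\[
(\bH^*f,g)-(f,\bH^*g)=f(\infty)\int_\cA\overline{g''}-\overline{g(\infty)}\int_\cA f''.
\]
The self-adjoint extensions are therefore given by $\cos(\vartheta)f(\infty)+\sin(\vartheta)\int_\cA f''=0$, $\vartheta\in[0,\pi)$.
\end{remark}

\section{Arbitrary edge lengths}\label{sec:arb}

In Theorem \ref{th:main} the ratios $\delta_n$ are restricted and the sphere numbers are free. We now exchange these roles.

\begin{theorem}\label{th:comb}
On the antitree with sphere numbers $(s_n)$, the criterion \eqref{V} holds for every choice of edge lengths if and only if \eqref{eq:comb} is satisfied.
\end{theorem}

\begin{proof}
Assume \eqref{eq:comb}, and suppose that \eqref{V} fails. Then $\cA$ is exceptional and has infinite volume. After truncation, take $w$ and $t$ from Lemma \ref{lem:w}. By the maximum principle there is $c>0$ such that for large $n$ the sphere $S_n$ contains vertices $x_n,y_n$ with $w(x_n)\ge c$ and $w(y_n)\le-c$. By \eqref{eq:comb}, there is $j$ such that $S_n=\{x_n,y_n\}$ for all $n\ge j$. Property (b) gives $\sum_nm(x_n)<\infty$, so we reach a contradiction once we show that $\sum_n|y_ny_{n+1}|<\infty$. If $t=0$, this again follows from (b). If $t>0$, then $h=w_-$ is subharmonic and bounded by $t$. The slopes
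\[
\sigma_n=\frac{h(y_{n+1})-h(y_n)}{|y_ny_{n+1}|},\qquad n\ge j,
\]
are nonnegative by the maximum principle. For $n>j$, the relations $\Delta h(y_n)\ge0$ and $h(x_{n\pm1})=0$ give $\sigma_n>\sigma_{n-1}$. Hence $\sum_{n>j}|y_ny_{n+1}|\le t/\sigma_{j+1}<\infty$.

Conversely, let $s_n\ge2$ for all $n\ge j$, where $j\ge2$, and let $s_n\ge3$ infinitely often. For $n\ge j$ pick distinct $x_n,y_n\in S_n$ and put
\[
u(x_n)=n,\qquad u(y_n)=2^{-n},\qquad u=2^{1-n}\ \text{ on }S_n\setminus\{x_n,y_n\}.
\]
Let $u=0$ on $B_{j-1}$, and give length $1$ to the edges of $\cE_0,\dots,\cE_{j-1}$. For $n=j,j+1,\dots$ proceed as follows. Give length $1/s_{n+1}$ to the edges from $y_n$ to $S_{n+1}\setminus\{x_{n+1},y_{n+1}\}$, and length $2^{-n}/(s_ns_{n+1})$ to the other edges of $\cE_n$. Every $x\in S_n$ satisfies $u(y_{n+1})<u(x)<u(x_{n+1})$. By shortening one of the edges $xx_{n+1}$ and $xy_{n+1}$ we can therefore achieve $\Delta u(x)=0$, without changing $\Delta u$ elsewhere in $B_n$.

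For the resulting lengths and $n\ge j$ we have $N_n(u)\le2\cdot4^{-n}+2(n+1)^22^{-n}$ and $Q_n(u)\ge1$. By Lemma \ref{lem:nsa}(ii), $\bH$ is not self-adjoint. The volume is infinite, because $\cE_n$ has total length at least $\frac13$ whenever $s_{n+1}\ge3$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Polynomial growth}
The counterexamples in Theorem \ref{th:main} have rapidly growing sphere numbers. For slower growth, the following estimate allows larger ratios $\delta_n$.

\begin{lemma}\label{lem:energy}
Let $\cA$ be exceptional, with all lengths at most $1$. Then there are $C>0$ and a summable sequence of numbers $\varepsilon_k>0$ such that for all $n$
\begin{equation}\label{eq:energy}
\prod_{k<n}(1+\gamma_k)\le C\,\frac{(s_ns_{n+1})^2}{\ell_n^4},\qquad\gamma_k=\max\big\{\delta_k^{-1/2},(V_k/\varepsilon_k)^{1/2}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Take $w$ and $t$ from Lemma \ref{lem:w}. If $t=0$, choose $a>0$ so small that neither of the functions $f^\pm=(\pm w-a)_+$ vanishes identically. If $t>0$, put $a=t/2$ and $f^\pm=w_\pm$. In both cases $f^+$ and $f^-$ are nonconstant subharmonic functions with disjoint supports.

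Let $G$ be the set of edges having an endpoint at which $|w+t|\ge a$. By (b), its total length is finite. Choose a summable positive sequence with $\varepsilon_n\ge10\sum_{e\in G\cap\cE_n}|e|$. Let $f\in\{f^+,f^-\}$. At the endpoints of an edge outside $G$, the values of $f$ either both vanish or both lie in $(t/2,t)$. Thus
\begin{equation}\label{eq:G}
f(y)\le2f(x)\quad\text{and}\quad f(x)\le2f(y)\qquad\text{if }xy\notin G.
\end{equation}
Put $I_n(f)=\sum_{k<n}Q_k(f)$. Summation by parts in $\sum_{B_n}f\Delta f\ge0$ gives
\begin{equation}\label{eq:green}
I_n(f)\le\sum_{xy\in\cE_n}\frac{f(x)(f(y)-f(x))}{|xy|}\le\sqrt{R_nQ_n(f)},\qquad R_n=\sum_{\substack{xy\in\cE_n\\ f(y)>f(x)}}\frac{f(x)^2}{|xy|}.
\end{equation}

Fix $n$, and choose $f\in\{f^+,f^-\}$ that vanishes on at least half of $S_{n+1}$. Then
\[
R_n\le\frac{s_{n+1}}{2\ell_n}\sum_{x\in S_n}f(x)^2\le\delta_nQ_n(f).
\]
Next let $g=(s_ns_{n+1})^{-1}\sum_{xy\in G\cap\cE_n}|f(y)-f(x)|$. By \eqref{eq:G}, every edge with $f(y)=0<f(x)$ belongs to $G$, so $\av{f}_n\le2g$. Again by \eqref{eq:G}, $\av{f}_{n+1}\le2\av{f}_n+g\le5g$. The Cauchy--Schwarz inequality gives $10(s_ns_{n+1}g)^2\le\varepsilon_nQ_n(f)$, and therefore
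\[
R_n\le\frac{s_ns_{n+1}}{\ell_n}\av{f}_n\av{f}_{n+1}\le\frac{\varepsilon_n}{V_n}Q_n(f).
\]
Inserting the two bounds for $R_n$ into \eqref{eq:green}, we obtain $Q_n(f)\ge\gamma_nI_n(f)$. So the product $I_n(f^+)I_n(f^-)$, which is positive for large $n$, gains at least the factor $1+\gamma_n$ from $n$ to $n+1$.

On $S_n\cup S_{n+1}$ we have $m\ge\ell_n$, and hence $w^2\le C/\ell_n$ by (b). The first inequality in \eqref{eq:green} then gives $I_n(f^\pm)\le Cs_ns_{n+1}\ell_n^{-2}$, and \eqref{eq:energy} follows.
\end{proof}

\begin{theorem}\label{th:pol}
Let $q\in\mathbb Z_{\ge1}$, and let $\cA$ be a metric antitree with $s_n=O(n^q)$.
\begin{itemize}
\item[(i)] If $\delta_n=o(n^2)$, then \eqref{V} holds.
\item[(ii)] If $\inf_{n\ge1}n^3V_n>0$, then \eqref{V} holds and $\npm(\bH)\le1$.
\end{itemize}
Both exponents are optimal. For $s_n=(n+1)^q$ and every $\eta>0$ there are lengths with $\delta_n\asymp n^{2+2\eta}$, $V_n\asymp n^{-3-2\eta}$ and $\vol(\cA)=\infty$ for which $\bH$ is not self-adjoint.
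\end{theorem}

\begin{proof}
If the conclusion of (i) or (ii) fails, then $\cA$ is exceptional, and by Remark \ref{rem:trunc} we may use \eqref{eq:energy}.

(i) Here the volume is infinite, so $\delta_nV_n\ge n^{-2}$ for infinitely many $n$. Along these $n$, the right-hand side of \eqref{eq:energy} is bounded by a power of $n$. The left-hand side grows faster than every power, since $k\gamma_k\to\infty$. This is a contradiction.

(ii) Now the right-hand side of \eqref{eq:energy} is polynomially bounded for all $n$. Let $\sigma_N=\sum_{k\ge N}\varepsilon_k$. At least half of the integers $k\in[N,2N)$ satisfy $\varepsilon_k\le2\sigma_N/N$, and for them $\gamma_k\ge c/(N\sqrt{\sigma_N})$ with a fixed $c>0$. Hence $\prod_{N\le k<2N}(1+\gamma_k)\to\infty$ as $N\to\infty$. Along $n=2^i$ the left-hand side of \eqref{eq:energy} thus grows faster than every power of $n$, again a contradiction.

It remains to construct the example. Give length $1$ to the edges of $\cE_0\cup\cE_1$. For $n\ge2$ split $S_n$ into $S_n^+,S_n^-,S_n^0$ with $\#S_n^\pm=\lfloor s_n/3\rfloor$, and for $xy\in\cE_n$ put
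\[
|xy|=\begin{cases}
n^{-2q-3-2\eta},&x\in S_n^+,\ y\in S_{n+1}^+\quad\text{or}\quad x\in S_n^-,\ y\in S_{n+1}^-,\\
n^{-2q-1},&x\in S_n^0,\ y\in S_{n+1}^0,\\
n^{-2q-1-\eta},&\text{otherwise}.
\end{cases}
\]
Then $\delta_n$ and $V_n$ are as stated. The total length of $\cE_n$ is comparable to $1/n$, so $\vol(\cA)=\infty$.

Let $u=\pm a_n$ on $S_n^\pm$ and $u=0$ elsewhere. For $n\ge3$ we have $\Delta u=0$ on $S_n^0$ by symmetry. On $S_n^\pm$ this equation, multiplied by $\#S_n^\pm$, takes the form
\[
c_n(a_{n+1}-a_n)-c_{n-1}(a_n-a_{n-1})=\alpha_na_{n+1}+\beta_na_n+\alpha_{n-1}a_{n-1},
\]
where $c_n\asymp n^{4q+3+2\eta}$ and the coefficients $\alpha_n,\beta_n$ are positive and $O(n^{4q+1+\eta})$. Choose $j\ge3$ with $\alpha_n<c_n$ for $n\ge j$. Put $a_n=1$ for $n\le j$, and solve the recursion for $n\ge j$. By induction, $(a_n)$ is nondecreasing. Summing the recursion gives $c_n(a_{n+1}-a_n)\le Cn^{4q+2+\eta}a_{n+1}$, that is, $1-a_n/a_{n+1}=O(n^{-1-\eta})$. Hence $(a_n)$ is bounded and $N_n(u)=O(n^{-1-\eta})$. Since $Q_n(u)\ge4$ for $n\ge2$, Lemma \ref{lem:nsa}(ii) shows that $\bH$ is not self-adjoint.
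\end{proof}

\begin{remark}
For $s_n=(n+1)^q$, part (ii) shows that $\bH$ is self-adjoint as soon as $|e|\ge c(n+1)^{-2q-1}$ for all $e\in\cE_n$ and all $n$. This is the whole range of exponents found in \cite[Corollary 10.7(i)]{kn} for radially symmetric lengths. Part (i) leaves the borderline case $\delta_n\asymp n^2$ undecided.
\end{remark}

\subsection{Instability}
Self-adjointness can be lost when the lengths are multiplied by factors that tend to $1$.

\begin{example}\label{ex:unst}
Let $S_n=\{x_n,y_n,z_n\}$ for $n\ge1$, and let $b_n=2^{-n^2}$. Given $\eta_n\in[0,1]$, put
\[
|x_nx_{n+1}|=|y_ny_{n+1}|=2^{-n}b_n,\qquad|z_nz_{n+1}|=1,\qquad|z_nx_{n+1}|=(1+\eta_n)b_n ,
\]
and give length $b_n$ to all other edges of $\cE_n$, $n\ge0$.

First let $\eta_n\equiv0$, and take $u(x_n)=-u(y_n)=a_n$ and $u(z_n)=u(o)=0$, with $a_1=a_2=1$. The equation $\Delta u=0$ on $S_n$, $n\ge2$, determines $a_{n+1}$ and gives $a_n\le a_{n+1}\le(1+C2^{-n})a_n$. So $u\in\ell^2(m)$ and $Q(u)=\infty$, and $\bH$ is not self-adjoint.

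Now let $\eta_n=n^{-1/2}$. Let $u\in\ell^2(m)$ be a real solution of $\Delta u=mu$, and put $M_n=\max_{B_n}|u|$. Up to errors $O(2^{-n}M_{n+1})$, the three equations on $S_n$ read
\begin{gather*}
u(x_n)=u(x_{n+1}),\qquad u(y_n)=u(y_{n+1}),\\
(2+\eta_n)u(z_n)=u(x_{n+1})+(1+\eta_n)u(y_{n+1}).
\end{gather*}
Since $m(z_n)\ge1$, we have $\sum_nu(z_n)^2<\infty$. The first two equations give
\[
M_{n+1}\le\max\big\{M_n+C2^{-n}M_{n+1},\ \sup\nolimits_k|u(z_k)|\big\},
\]
so $(M_n)$ is bounded. Hence $u(x_n)=\alpha+O(2^{-n})$ and $u(y_n)=\beta+O(2^{-n})$ for some $\alpha,\beta\in\mathbb R$. The third equation yields $\sum_n(\alpha+\beta+\beta n^{-1/2})^2<\infty$, which forces $\alpha=\beta=0$. Thus $u$ tends to zero, and $u=0$ by the maximum principle. By Lemma \ref{lem:trunc}, $\bH$ is self-adjoint.
\end{example}

\end{document}
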